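\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Decomposing diffeomorphisms of the sphere by taking a root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}

A homeomorphism between metric spaces is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor between $1/L$ and $L$, and its \emph{isometric distortion} is the least $L$ for which this holds. Write $LIP(S^{n})$ for the group of orientation preserving bi-Lipschitz homeomorphisms of the $n$-sphere with its spherical metric $\chi$. The decomposition problem concerns the following statement.

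\begin{conjecture}
For each $\epsilon>0$, the group $LIP(S^{n})$ is generated by its elements of isometric distortion at most $1+\epsilon$.
\end{conjecture}

The case $n=1$ is easy. In higher dimensions, decompositions have been found for spiral maps by Freedman and He \cite{FH} and Gutlyanskii and Martio \cite{GM}, and for certain multitwists by Fletcher and Vellis \cite{FV}. David, Romney and Schul \cite{DRS} decompose an arbitrary bi-Lipschitz map outside a set of small measure. McMillan \cite{McM} has shown that the quasiconformal analogue fails on some closed manifolds of dimension at least $5$.

Fletcher and Markovic \cite{FM} solved the problem for $C^{1}$ diffeomorphisms of $S^{n}$. One cannot do this by subdividing an isotopy through diffeomorphisms, since by Milnor's work \cite{Milnor} there may be no such isotopy. They subdivide \emph{bi-Lipschitz paths} instead (see Definition \ref{def:path}). Their main theorem says that an orientation preserving $C^{1}$ diffeomorphism of $S^{n}$ equals $A_{1}\circ p^{2}_{1}\circ p^{1}_{1}$ for three bi-Lipschitz paths $A_{t},p^{1}_{t},p^{2}_{t}$ that start at the identity.

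\subsection{Main results}

We give a short proof of the theorem of Fletcher and Markovic, using only calculus and the connectedness of $GL^{+}(n,\R)$. It produces a single path, with a linear bound on the increments.

\begin{theorem}
\label{thm:main}
Let $n\geq1$, and let $f$ be an orientation preserving $C^{1}$ diffeomorphism of $S^{n}$. Then there is a bi-Lipschitz path $h_{t}$, $t\in[0,1]$, with $h_{0}=\id$ and $h_{1}=f$. Moreover, there is $C>0$ such that, for all $s,t\in[0,1]$, the map $h_{s}\circ h_{t}^{-1}$ is $e^{C|s-t|}$-bi-Lipschitz and moves no point by more than $C|s-t|$.
\end{theorem}

\begin{remark}
To recover \cite[Theorem 1.2]{FM}, put $p^{1}_{t}=h_{t}$ and $A_{t}=p^{2}_{t}=\id$. The hypothesis on orientation is tacit in \cite{FM}. It is necessary because a bi-Lipschitz path is an isotopy.
\end{remark}

Subdividing the path gives the decomposition \cite[Theorem 1.4]{FM}, together with a count of the factors.

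\begin{theorem}
\label{thm:factor}
Let $f$ and $C$ be as in Theorem \ref{thm:main}. For any $\epsilon>0$ and any integer $m\geq C/\log(1+\epsilon)$, the map $f$ is a composition of $m$ homeomorphisms of $(S^{n},\chi)$, each of which is $(1+\epsilon)$-bi-Lipschitz and moves every point by less than $\epsilon$.
\end{theorem}

A map of isometric distortion $L$ needs at least $\log L/\log(1+\epsilon)$ factors, so the count has the best possible order in $\epsilon$.

We keep one construction from \cite{FM}: an infinite row of copies of a compactly supported map $f$ exhibits $f$ as a commutator with a translation $T$. This device goes back to Anderson \cite{Anderson} and Mather \cite{Mather71}. Fletcher and Markovic deform the commutator to the identity, and estimate the increments of this deformation, which are eightfold compositions, and their derivatives \cite[Lemmas 3.4 and 3.5]{FM}. They then show that bi-Lipschitz paths survive the change from the Euclidean to the spherical metric, and also M\"obius conjugation \cite[Lemmas 2.4 and 2.5]{FM}.

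We do not follow that deformation. The commutator identity says that $f\circ T$ is conjugate to $T$, a point of view familiar from \cite{Mather74}. A translation has roots of all orders, so $f\circ T$ does too, and a root of high order can be joined to the identity by a \emph{straight line}. Straight lines are therefore the only paths we have to examine, and one differentiation of the formula for $\chi$ deals with them. The root and this differentiation replace the four lemmas just mentioned. The reduction to compact support is the classical local linearisation of Munkres \cite[Lemma 8.1]{Munkres} and Palais \cite{Palais}; it is quoted in \cite{FM}, and we prove the form we need.

Section 2 gives this reduction and deduces the theorems from two further lemmas, whose proofs make up \S 3.

\section{Outline of the proof}

\subsection{Notation}

We regard $S^{n}$ as $\R^{n}\cup\{\infty\}$, with the metric
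\begin{equation}
\label{eq:chi}
\chi(x,y)=\frac{|x-y|}{\sqrt{1+|x|^{2}}\sqrt{1+|y|^{2}}}
\end{equation}
extended to $\infty$ by continuity. A homeomorphism of $\R^{n}$ is viewed as a homeomorphism of $S^{n}$ fixing $\infty$, and is \emph{compactly supported} if it is the identity near $\infty$. The translations $T_{a}(x)=x+a$ and the inversion $J(x)=x/|x|^{2}$ are smooth diffeomorphisms of $S^{n}$. The inversion is an isometry of $\chi$, is its own inverse, and exchanges $0$ and $\infty$. We write $D_{x}f$ for the derivative of $f$ at $x$, $\|\cdot\|$ for the operator norm and $I$ for the identity matrix.

Call $u:\R^{n}\to\R^{n}$ \emph{elementary} if $u=\id+v$, where $v$ is bounded and $C^{1}$, and $\|D_{x}v\|\leq 1/2$ for all $x$. By the contraction principle and the inverse function theorem, such a map is a $C^{1}$ diffeomorphism of $\R^{n}$. It need not be differentiable at $\infty$. Translations are elementary.

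\subsection{Reduction to compact support}

The next lemma lets us correct a diffeomorphism so that it becomes the identity near one point.

\begin{lemma}
\label{lem:germ}
Let $f$ be a $C^{1}$ map from a neighbourhood of $0\in\R^{n}$ to $\R^{n}$, with $f(0)=0$ and $\det D_{0}f>0$. Then $f$ agrees near $0$ with a finite composition of compactly supported elementary maps.
\end{lemma}

\begin{proof}
Suppose first that $\|D_{0}f-I\|<1/6$. Choose $r>0$ so that $\|D_{x}f-I\|\leq1/6$, and hence $|f(x)-x|\leq r/6$, for $|x|\leq r$. Take a $C^{1}$ function $\beta:\R^{n}\to[0,1]$ which equals $1$ near $0$, has support in $\{|x|<r\}$ and satisfies $|\nabla\beta|\leq2/r$. Then $v=\beta\cdot(f-\id)$, extended by zero, satisfies
\[
\|D_{x}v\|\leq\frac16+\frac2r\cdot\frac r6=\frac12 .
\]
So $\id+v$ is elementary, compactly supported, and equal to $f$ near $0$.

In general, a fine subdivision of a path from $I$ to $L=D_{0}f$ in $GL^{+}(n,\R)$ gives $L=L_{k}\cdots L_{1}$ with $\|L_{j}-I\|<1/6$ for all $j$. Apply the first case to each of the $k+1$ factors of $f=L_{k}\circ\dots\circ L_{1}\circ(L^{-1}\circ f)$, all of which fix $0$.
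\end{proof}

\subsection{Paths of finite speed}

\begin{definition}[\cite{FM}]
\label{def:path}
A family $h_{t}\in LIP(S^{n})$, $t\in[0,1]$, is a \emph{bi-Lipschitz path} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, whenever $|s-t|<\delta$, the map $h_{s}\circ h_{t}^{-1}$ is $(1+\epsilon)$-bi-Lipschitz and moves every point by less than $\epsilon$.
\end{definition}

A stronger condition is easier to check. We say that a family of homeomorphisms $h_{t}$ of $S^{n}$, $t\in[0,1]$, has \emph{speed at most $C$} if, for all distinct $x,y\in S^{n}$, the maps
\begin{equation}
\label{eq:speed}
t\mapsto h_{t}(x)\in(S^{n},\chi)\qquad\text{and}\qquad t\mapsto\log\chi(h_{t}(x),h_{t}(y))\in\R
\end{equation}
are $C$-Lipschitz. This says precisely that each $h_{s}\circ h_{t}^{-1}$ moves points by at most $C|s-t|$ and is $e^{C|s-t|}$-bi-Lipschitz. In particular, a family of finite speed with $h_{0}=\id$ lies in $LIP(S^{n})$ and is a bi-Lipschitz path. Let $G$ be the set of endpoints $h_{1}$ of such families.

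Speed is unaffected by precomposing with a fixed homeomorphism or postcomposing with an isometry. So if $h_{t}$ and $k_{t}$ start at the identity and have finite speed, the same is true of $h_{1-t}\circ h_{1}^{-1}$, of $J\circ h_{t}\circ J$, and of the concatenation of $k_{t}$ with $h_{t}\circ k_{1}$. Hence \emph{$G$ is a group and $JGJ=G$}.

\begin{lemma}
\label{lem:line}
Every elementary map belongs to $G$.
\end{lemma}

The root described in the introduction is provided by the following lemma.

\begin{lemma}
\label{lem:root}
Let $f$ be a compactly supported $C^{1}$ diffeomorphism of $\R^{n}$. Then there are a translation $T_{a}$, an elementary map $u$ and an integer $N\geq1$ such that $f\circ T_{a}$ is the $N$-th iterate $u^{N}$.
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have to show that $f\in G$. Pick $p\in\R^{n}$ with $f(p)\neq\infty$. Translations lie in $G$ by Lemma \ref{lem:line}, so we may replace $f$ by $T_{-f(p)}\circ f\circ T_{p}$ and assume that $f(0)=0$. Lemmas \ref{lem:germ} and \ref{lem:line} then give a compactly supported $C^{1}$ diffeomorphism $\phi\in G$ which equals $f$ near $0$. The map
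\[
F=J\circ\phi^{-1}\circ f\circ J
\]
is a $C^{1}$ diffeomorphism of $S^{n}$ equal to the identity near $\infty$. By Lemmas \ref{lem:root} and \ref{lem:line}, $F=u^{N}\circ T_{-a}\in G$. Therefore $f=\phi\circ(J\circ F\circ J)\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Put $f_{k}=h_{k/m}\circ h_{(k-1)/m}^{-1}$, so that $f=f_{m}\circ\dots\circ f_{1}$. These factors have the required properties because $C/m\leq\log(1+\epsilon)<\epsilon$.
\end{proof}

\section{Proofs of the lemmas}

\subsection{Proof of Lemma \ref{lem:line}}

Let $u=\id+v$ be elementary and put $M=\sup|v|$. The maps $h_{t}=\id+tv$, $t\in[0,1]$, are elementary, hence homeomorphisms, and they join $\id$ to $u$. Fix distinct $x,y\in\R^{n}$ and write $x_{t}=h_{t}(x)$ and $y_{t}=h_{t}(y)$. Then $\chi(x_{s},x_{t})\leq|x_{s}-x_{t}|\leq M|s-t|$. Since $v$ is $\frac12$-Lipschitz, we have $|v(x)-v(y)|\leq\frac12|x-y|\leq|x_{t}-y_{t}|$, and so \eqref{eq:chi} gives
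\[
\left|\frac{d}{dt}\log\chi(x_{t},y_{t})\right|
\leq\frac{|v(x)-v(y)|}{|x_{t}-y_{t}|}+\frac{M|x_{t}|}{1+|x_{t}|^{2}}+\frac{M|y_{t}|}{1+|y_{t}|^{2}}
\leq1+M.
\]
Thus both maps in \eqref{eq:speed} are $(1+M)$-Lipschitz. By continuity this remains true when $x$ or $y$ is $\infty$, so $h_{t}$ has finite speed. \qed

\subsection{Proof of Lemma \ref{lem:root}}

Let $B$ be a closed ball outside which $f$ is the identity, so that $f(B)=B$, and choose $a\in\R^{n}$ with $|a|=\operatorname{diam}B+1$. Following \cite{FM}, define a bijection $g$ of $\R^{n}$ to be $T_{ka}\circ f\circ T_{-ka}$ on $B+ka$, for $k=0,1,2,\dots$, and the identity elsewhere.

A set of diameter less than $1$ meets at most one of these balls, so on such a set $g$ agrees with a single map $T_{ka}\circ f\circ T_{-ka}$. Hence $g$ is a $C^{1}$ diffeomorphism of $\R^{n}$, and it inherits three properties from $f$: the map $g-\id$ is bounded, $(Dg)^{-1}$ is bounded, and $Dg$ is uniformly continuous.

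The map $T_{a}\circ g\circ T_{-a}$ consists of the same copies of $f$, except for the one with $k=0$. Thus $g=f\circ T_{a}\circ g\circ T_{-a}$, that is,
\[
f\circ T_{a}=g\circ T_{a}\circ g^{-1}.
\]
For every $N\geq1$, the $C^{1}$ map $u=g\circ T_{a/N}\circ g^{-1}$ therefore satisfies $u^{N}=f\circ T_{a}$. Each of its three factors moves points a bounded Euclidean distance, so $u-\id$ is bounded. Finally, differentiating $u(g(x))=g(x+a/N)$ gives
\[
D_{g(x)}u-I=(D_{x+a/N}\,g-D_{x}g)\,(D_{x}g)^{-1},
\]
which tends to $0$ uniformly in $x$ as $N\to\infty$. So $u$ is elementary for large $N$. \qed

\end{document}
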